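\documentclass{amsart}

\usepackage{amssymb, mathtools, booktabs, enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\gs}{\succeq_s}
\newcommand{\ls}{\preceq_s}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title[A short proof for three-legged spiders]
{A short proof of the classification of Schur-positive three-legged spiders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang and Wang recently determined which three-legged spiders are Schur
positive, and showed that each of the others has exactly one negative Schur
coefficient. We give a short, self-contained proof of both results. We expand
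the chromatic symmetric function of a spider, with $e$-positive coefficients,
into pieces that are all Schur positive except for the claw. The effect of the
claw is then controlled by two brief inductions, in each of which a single
positive term outweighs all the negative ones. Beyond the definition of Schur
functions by tableaux, the only tool is Pieri's rule.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

The \emph{chromatic symmetric function} of a finite simple graph $G$, defined
by Stanley~\cite{Sta95}, is
\[
X_G=\sum_{\kappa}\prod_{v\in V(G)}x_{\kappa(v)},
\]
where $\kappa$ runs over the proper colorings $V(G)\to\{1,2,\dots\}$. One calls
$G$ \emph{Schur positive} when no Schur coefficient of $X_G$ is negative, and
defines \emph{$e$-positivity} in the same way from the elementary basis. Unit
interval graphs have the second, stronger property by Hikita's
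theorem~\cite{Hik}. Claw-free graphs were long expected to have the
first~\cite{Sta98}, but counterexamples appeared in 2026~\cite{MM26,Pra26}.

For $a,b,c\ge1$, the \emph{spider} $S(a,b,c)$ is the tree formed by three
paths, with $a$, $b$ and $c$ edges, that start at a common \emph{center} and
are otherwise disjoint. These paths are its \emph{legs}. The smallest spider is
the \emph{claw} $S(1,1,1)$. D.\,G.\,L.~Wang and M.\,M.\,Y.~Wang showed that
three odd legs rule out Schur positivity~\cite{WW20}, and settled the families
$S(a,1,1)$ and $S(a,3,1)$~\cite{WW23}. Thibon and Wang~\cite{TW23} proved that
$S(a,2,1)$ and $S(a,4,1)$ are always Schur positive. D.\,G.\,L.~Wang and
W.\,Z.\,Y.~Wang did the same for $S(a,b,2)$~\cite{WW26a}, and then obtained the
full answer \cite[Thm.~1.1]{WW26b}.

\begin{theorem}[Wang and Wang]\label{thm:main}
Let $a,b,c\ge1$.
\begin{enumerate}[label=\textup{(\roman*)}]
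\item A spider $S(a,b,c)$ with no even leg is never Schur positive.
\item For even $a$ and odd $b,c$, the spider $S(a,b,c)$ is Schur positive
exactly when $a\le 5b+5c+2$.
\item A spider $S(a,b,c)$ with two or three even legs is always Schur positive.
\end{enumerate}
\end{theorem}

They also located the negative coefficients
\cite[Thm.~1.3 and Prop.~4.1]{WW26b}.

\begin{theorem}[Wang and Wang]\label{thm:refined}
Let $G=S(a,b,c)$ with $b,c$ odd, and let $h=\lfloor(a+b+c+1)/2\rfloor$. Then
\[
[s_{hh}]X_G=-1\quad\text{for odd $a$},\qquad
[s_{hh1}]X_G=\frac{5b+5c+2-a}{2}\quad\text{for even $a$}.
\]
In either case, all other Schur coefficients of $X_G$ are nonnegative.
\end{theorem}

The proof in \cite{WW26b} starts from positivity theorems for clique-spiders
established in \cite{WW26a}, and extends them by nested inductions. It then
analyzes a family of differences of path functions in order to handle
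$S(a,1,1)$, and finishes with two further inductions that carry correction
terms. Our purpose is to prove both theorems directly, without using any
earlier result on chromatic symmetric functions. There are three steps.
\begin{enumerate}
\item We expand all three legs at once. This writes $X_{S(a,b,c)}$ as a
combination of functions $M_{ijk}$ with $e$-positive coefficients. One estimate
shows that every $M_{ijk}$ other than the claw $M_{111}$ is Schur positive.
\item When two legs are odd, we bound the coefficient of $s_\lambda$ by
removing vertical strips from $\lambda$. At most four of the resulting terms
are negative, and the term of shape $(\lambda_2,\lambda_2-1,1)$ outweighs them
all. No correction terms are needed, and the only base case is the claw.
\item When two legs are even, each of them cancels half of the negative term
coming from the claw. This case is independent of the previous one.
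\end{enumerate}

Several ingredients come from earlier work. Wang and Wang \cite{WW26b}
introduced the strategy of combining Pieri's rule with a recurrence along one
leg, which they derived from a formula of Qi, Tang and Wang~\cite{QTW}.
Corollary~\ref{cor:rec} below is a consequence of their Propositions~3.1
and~3.5, for which we give a new proof. Our Section~\ref{sec:critical} adapts
the vertex-deletion count in their Proposition~4.1, and the shape $(h,h-1,1)$
is one of the positive terms in their analysis of path differences.
Conditioning on the color of the center, and comparing products of elementary
functions in dominance order, are techniques used in \cite{WW26a}. The operator
$T$ of Section~\ref{sec:expansion} is in the spirit of the transfer matrices of
Tom and Vailaya~\cite{TV25}.

Section~\ref{sec:prelim} records what we need from Pieri's rule.
Section~\ref{sec:expansion} carries out step~(1), and
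Section~\ref{sec:critical} computes a few Schur coefficients exactly.
Steps~(2) and~(3) occupy Sections~\ref{sec:odd} and~\ref{sec:even}, and the
latter concludes with the proofs of the two theorems.

\section{Preliminaries}\label{sec:prelim}

We follow the notation of Macdonald~\cite{Mac95}, and pad partitions with zero
parts when convenient. The coefficient of $s_\lambda$ in $F$ is $[s_\lambda]F$.
Both $F\gs H$ and $H\ls F$ mean that $[s_\lambda]F\ge[s_\lambda]H$ for all
$\lambda$. We say that $\lambda/\mu$ is a \emph{vertical strip} if
$\lambda_i-\mu_i\in\{0,1\}$ for all $i$. Its \emph{size} is $|\lambda|-|\mu|$.

\begin{proposition}[Pieri's rule {\cite[Ch.~I, (5.17)]{Mac95}}]
The product $e_rs_\mu$ is the sum of $s_\lambda$ over all $\lambda$ such that
$\lambda/\mu$ is a vertical strip of size $r$.
\end{proposition}

In particular, $e$-positive functions are Schur positive, and multiplication by
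an $e$-positive function preserves $\gs$. Also,
$e_je_k=\sum_{l=0}^{k}s_{2^l1^{j+k-2l}}$ for $j\ge k$, so
\begin{equation}\label{eq:dom}
e_je_k\gs e_{j+k-l}\,e_l\qquad(j\ge k\ge l\ge0).
\end{equation}
Finally, if each $F_n$ is homogeneous of degree $n$, then for $\lambda\vdash n$,
\begin{equation}\label{eq:strip}
[s_\lambda]\sum_{r=2}^{n}(r-1)e_rF_{n-r}
=\sum_{\mu}\bigl(|\lambda|-|\mu|-1\bigr)\,[s_\mu]F_{|\mu|},
\end{equation}
where $\mu$ runs over the partitions for which $\lambda/\mu$ is a vertical
strip of size at least~$2$. We call $|\lambda|-|\mu|-1$ the \emph{multiplier}
of $\mu$. In our applications, negative terms of \eqref{eq:strip} will arise
only from shapes $(q,q)$ and $(q,q,1)$. The next lemma supplies the term that
offsets them.

\begin{lemma}\label{lem:strip}
Let $\lambda$ be a partition with $\lambda_3\ge1$, and put $p=\lambda_2$.
\begin{enumerate}[label=\textup{(\roman*)}]
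\item If $\lambda/(q,q)$ is a vertical strip, then $q\in\{p-1,p\}$ and
$\lambda/(p,p-1)$ is a vertical strip.
\item If $p\ge2$ and $\lambda/(q,q)$ or $\lambda/(q,q,1)$ is a vertical strip,
then $q\in\{p-1,p\}$ and $\lambda/(p,p-1,1)$ is a vertical strip.
\end{enumerate}
\end{lemma}

\begin{proof}
The second row gives $q\in\{p-1,p\}$. The first row then gives
$p\le\lambda_1\le q+1\le p+1$. Moreover $\lambda_i\le1$ for $i\ge4$, while
$\lambda_3=1$ in (i) and $\lambda_3\in\{1,2\}$ in (ii).
\end{proof}

In this setting put $m=|\lambda|-2p$. Then $m\ge1$, with equality only for
$\lambda=(p,p,1)$. Table~\ref{tab:mult} lists the multipliers of the shapes
involved.

\begin{table}[htbp]
\centering
\caption{Multipliers in \eqref{eq:strip} when $|\lambda|=2p+m$.}
\label{tab:mult}
\begin{tabular}{cccccc}
\toprule
$(p,p)$ & $(p-1,p-1)$ & $(p,p,1)$ & $(p-1,p-1,1)$ & $(p,p-1)$ & $(p,p-1,1)$\\
\midrule
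$m-1$ & $m+1$ & $m-2$ & $m$ & $m$ & $m-1$\\
\bottomrule
\end{tabular}
\end{table}

To find the coefficients of shapes with at most two rows, put
\[
\overline F=F(t,t^{-1},0,0,\dots)
\quad\text{and}\quad
\chi_n=t^n+t^{n-2}+\dots+t^{-n}.
\]
Then $\overline{s_\lambda}$ equals $\chi_{\lambda_1-\lambda_2}$ if
$\lambda_3=0$, and vanishes otherwise. Hence, for $F$ homogeneous of degree
$|\lambda|$ and $\lambda_3=0$, the number $[s_\lambda]F$ is the coefficient of
$\chi_{\lambda_1-\lambda_2}$ when $\overline F$ is expanded in
$\chi_0=1,\chi_1,\chi_2,\dots$.

Lastly, define $d_n$ by
\begin{equation}\label{eq:d}
\sum_{n\ge0}d_nz^n=\frac1{D(z)},
\qquad\text{where}\quad D(z)=1-\sum_{r\ge2}(r-1)e_rz^r .
\end{equation}
Each $d_n$ is $e$-positive. The series $D(z)$ is familiar as the denominator of
the generating function for paths \cite[Prop.~5.3]{Sta95}.

\section{The clique-spider expansion}\label{sec:expansion}

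\subsection{Expanding the legs}

We work with sequences $f=(f(1),f(2),\dots)$ of formal power series, indexed by
colors, and we add and multiply them entrywise. A symmetric function is viewed
as a constant sequence, and $x$ denotes the sequence $(x_1,x_2,\dots)$. Put
\[
\av f=\sum_{\gamma\ge1}x_\gamma f(\gamma)
\quad\text{and}\quad
Tf=\av f-xf .
\]
Both maps are linear over the ring of symmetric functions. Let $u_n=T^n1$.
Since $(Tf)(\gamma)=\sum_{\beta\ne\gamma}x_\beta f(\beta)$, the entry
$u_n(\gamma)$ enumerates the proper colorings of an $n$-vertex path whose first
vertex avoids the color $\gamma$. Summing over the color of the center gives
\[
X_{S(a,b,c)}=\av{u_au_bu_c}.
\]

Let $\eps_k(\gamma)$ be the result of setting $x_\gamma=0$ in $e_k$. Then
\begin{equation}\label{eq:eps}
\eps_0=1,\qquad \eps_{k+1}=e_{k+1}-x\eps_k,\qquad \av{\eps_k}=(k+1)e_{k+1}.
\end{equation}
For $i,j,k\ge1$, define
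\[
v_k=T\eps_{k-1}=\eps_k+(k-1)e_k
\quad\text{and}\quad
M_{ijk}=\av{v_iv_jv_k}.
\]
The function $M_{ijk}$ is symmetric in its indices. Up to the factor
$(i-1)!\,(j-1)!\,(k-1)!$, it is the chromatic symmetric function of the
clique-spider in which a center is joined by one edge to each of $K_i$, $K_j$
and $K_k$.

\begin{proposition}\label{prop:expansion}
For $n\ge1$,
\begin{equation}\label{eq:leg}
u_n=v_n+\sum_{r=2}^{n-1}(r-1)e_ru_{n-r}=\sum_{k=1}^nd_{n-k}v_k .
\end{equation}
Consequently,
\begin{equation}\label{eq:expansion}
X_{S(a,b,c)}=\sum_{i=1}^a\sum_{j=1}^b\sum_{k=1}^c d_{a-i}d_{b-j}d_{c-k}M_{ijk}.
\end{equation}
\end{proposition}

\begin{proof}
We have $u_1=v_1$ and $Tv_n=v_{n+1}+(n-1)e_nu_1$. Applying $T$ to the first
equality in \eqref{eq:leg} therefore gives the same equality for $n+1$, so it
holds for all $n$. It says that
$D(z)\sum_{n\ge1}u_nz^n=\sum_{n\ge1}v_nz^n$, and dividing by $D(z)$ gives the
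second equality. Substitution into $\av{u_au_bu_c}$ yields \eqref{eq:expansion}.
\end{proof}

\subsection{Positivity of the pieces}

Put $A_{jk}=\av{\eps_j\eps_k}=A_{kj}$. Up to a constant factor, this is the
chromatic symmetric function of two cliques sharing a vertex, which is well
known to be $e$-positive~\cite{GS01}. We derive the formula we need.

\begin{lemma}\label{lem:two}
For $j\ge k\ge0$,
\begin{align}
\eps_j\eps_k&=\sum_{l=0}^{k}e_l\,\eps_{j+k-l}-\sum_{l=0}^{k-1}e_{j+k-l}\,\eps_l,
\label{eq:product}\\
A_{jk}&=\sum_{l=0}^{k}(j+k+1-2l)\,e_{j+k+1-l}\,e_l .
\label{eq:A}
\end{align}
In particular, $A_{jk}$ is $e$-positive and
\begin{equation}\label{eq:Abounds}
(j-k+1)\,e_{j+1}e_k\ls A_{jk}\ls(j+1)(k+1)\,e_{j+1}e_k .
\end{equation}
\end{lemma}

\begin{proof}
For $k\ge1$, equation \eqref{eq:eps} gives
$\eps_j\eps_k=\eps_{j+1}\eps_{k-1}+e_k\eps_j-e_{j+1}\eps_{k-1}$. Iterating this
proves \eqref{eq:product}. Applying $\av{\cdot}$ and shifting the index of the
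second sum by one gives \eqref{eq:A}. The coefficients in \eqref{eq:A} are
positive, and the term $l=k$ is the lower bound in \eqref{eq:Abounds}. They add
up to $(j+1)(k+1)$, so the upper bound follows from \eqref{eq:dom}.
\end{proof}

For example, $\eps_1^2=\eps_2+e_1\eps_1-e_2$. Hence
$M_{111}=A_{21}+e_1A_{11}-e_2A_{10}$ and
$M_{211}=A_{22}+e_1A_{21}-e_2A_{20}+e_2A_{11}$. By \eqref{eq:A},
\begin{align}
M_{111}&=e_{211}-2e_{22}+5e_{31}+4e_4=s_{31}-s_{22}+5s_{211}+8s_{1111},
\label{eq:claw}\\
M_{211}&=e_{221}+2e_{311}+e_{32}+7e_{41}+5e_5 .
\label{eq:fork}
\end{align}

\begin{proposition}\label{prop:M}
If $(i,j,k)\ne(1,1,1)$, then $M_{ijk}\gs0$.
\end{proposition}

\begin{proof}
We may assume that $i\ge j\ge k\ge1$, so that $i\ge2$. Expanding $v_i$, $v_j$
and $v_k$ in turn gives
\begin{equation}\label{eq:four}
M_{ijk}=(i-1)e_i\av{v_jv_k}+(j-1)e_j\av{\eps_iv_k}
+(k-1)e_kA_{ij}+\av{\eps_i\eps_j\eps_k}.
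\end{equation}
We compare each term with $P=e_{i+1}e_je_k$. By \eqref{eq:Abounds}, for
$n\ge k$,
\[
\av{\eps_nv_k}=A_{nk}+(k-1)(n+1)e_{n+1}e_k\gs nk\,e_{n+1}e_k .
\]
Also $\av{v_jv_k}\gs\av{\eps_jv_k}$, because $\av{v_k}$ is $e$-positive, and
$e_ie_{j+1}\gs e_{i+1}e_j$, because $i\ge j$. Thus
\[
e_i\av{v_jv_k}\gs jk\,P,\qquad
e_j\av{\eps_iv_k}\gs ik\,P,\qquad
e_kA_{ij}\gs(i-j+1)P .
\]
For the last term of \eqref{eq:four}, multiply \eqref{eq:product} by $\eps_i$
and apply $\av{\cdot}$. Keeping only the term $l=k$ of the first sum, we get
\[
\av{\eps_i\eps_j\eps_k}\gs e_kA_{ij}-\sum_{l=0}^{k-1}e_{j+k-l}A_{il}
\gs(i-j+1)P-(i+1)\binom{k+1}{2}P,
\]
since $e_{j+k-l}A_{il}\ls(i+1)(l+1)P$ by \eqref{eq:Abounds} and \eqref{eq:dom}.
Adding the four bounds gives
\[
M_{ijk}\gs\frac k2\bigl(4j(i-1)+2-(i+1)(k+1)\bigr)P .
\]
As $k\le j$, the expression in parentheses is at least
$(3j-1)(i-2)+(j-1)\ge0$.
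\end{proof}

\begin{corollary}\label{cor:rec}
For $a\ge2$ and $b,c\ge1$,
\[
X_{S(a,b,c)}\gs\sum_{r=2}^{a-1}(r-1)e_rX_{S(a-r,b,c)} .
\]
\end{corollary}

\begin{proof}
By \eqref{eq:leg}, the difference of the two sides is
$\av{v_au_bu_c}=\sum_{j,k}d_{b-j}d_{c-k}M_{ajk}$, which is Schur positive by
Proposition~\ref{prop:M}.
\end{proof}

\section{Critical coefficients}\label{sec:critical}

The induction in the next section requires the two-row coefficients and two
others.

\begin{proposition}\label{prop:critical}
Let $G=S(a,b,c)$ with $b,c$ odd, and let $h=\lfloor(a+b+c+1)/2\rfloor$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $a$ is odd, then the terms of $X_G$ with at most two rows are
$s_{(h+1,h-1)}-s_{hh}$, and $[s_{(h,h-1,1)}]X_G=2h+1$.
\item If $a$ is even, then the only term of $X_G$ with at most two rows is
$s_{(h+1,h)}$, and $[s_{hh1}]X_G=(5b+5c+2-a)/2$.
\end{enumerate}
\end{proposition}

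\begin{proof}
A tree whose two color classes differ in size by $g$ has
$\overline X=t^g+t^{-g}$. So a spider with one, two or three odd legs has
$\overline X=2$, $\chi_1$ or $\chi_2-1$, respectively, even if legs of length
$0$ are allowed. This gives the two-row terms. Likewise, a path on $n$ vertices
has $\overline X=1$, $2$ or $\chi_1$, according as $n$ is zero, positive and
even, or odd.

Now extract the coefficient of $x_3^1$ in $X_G(t,t^{-1},x_3)$, once from the
colorings and once from the tableaux. The result is
\begin{equation}\label{eq:delete}
\sum_{v\in V(G)}\overline{X_{G-v}}
=\sum_\lambda\bigl([s_\lambda]X_G\bigr)\sum_{\mu}\overline{s_\mu},
\end{equation}
where $\mu$ runs over the partitions obtained from $\lambda$ by removing one
cell.

Deleting the center leaves three paths. Deleting a vertex of a leg of length
$\ell$ leaves a path on $n$ vertices, where $0\le n\le\ell-1$, together with a
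spider in which that leg has length $\ell-1-n$. If $n$ is even, the leg changes
parity, and the values $\overline X$ of these paths add up to
$2\lceil\ell/2\rceil-1$. If $n$ is odd, the leg keeps its parity, and the
values add up to $\lfloor\ell/2\rfloor\chi_1$.

For odd $a$, the left side of \eqref{eq:delete} is therefore
\[
\chi_1^3+\sum_{\ell=a,b,c}
\Bigl(\ell\chi_1+\frac{\ell-1}2\,\chi_1(\chi_2-1)\Bigr).
\]
Since $\chi_1^3=\chi_3+2\chi_1$ and $\chi_1(\chi_2-1)=\chi_3$, the coefficient
of $\chi_1$ is $a+b+c+2=2h+1$. On the right side, the coefficient of $\chi_1$
comes from $\mu=(h,h-1)$ and equals $1-1+[s_{(h,h-1,1)}]X_G$. This proves (i).

For even $a$, the left side is
\[
2\chi_1^2+(a-1)(\chi_2-1)+\frac a2\,\chi_1^2
+\sum_{\ell=b,c}\Bigl(2\ell+\frac{\ell-1}2\,\chi_1^2\Bigr).
\]
Since $\chi_1^2=\chi_2+1$, the coefficient of $\chi_0$ is $(5b+5c+4-a)/2$. On
the right side, it comes from $\mu=(h,h)$ and equals $1+[s_{hh1}]X_G$. This
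proves (ii).
\end{proof}

\section{Spiders with two odd legs}\label{sec:odd}

\begin{proposition}\label{prop:odd}
Let $G$ be a spider with at least two odd legs. If $[s_\lambda]X_G<0$, then
$\lambda$ has the form $(h,h)$ or $(h,h,1)$.
\end{proposition}

\begin{proof}
We use induction on the number $N$ of vertices. The claw is covered by
\eqref{eq:claw}. Any other $G$ can be written as $S(a,b,c)$ with $b,c$ odd and
$a\ge2$: take $a$ to be the even leg if there is one, and a longest leg
otherwise. Index the spiders with these two legs $b,c$ by their number of
vertices, setting
\[
F_n=X_{S(n-b-c-1,\,b,\,c)}\quad\text{for $n\ge b+c+2$},
\qquad F_n=0\quad\text{otherwise}.
\]
Then $X_G=F_N\gs\sum_{r=2}^N(r-1)e_rF_{N-r}$ by Corollary~\ref{cor:rec}.

Let $\lambda\vdash N$ be of neither form in the statement. If $\lambda_3=0$,
then $[s_\lambda]X_G\ge0$ by Proposition~\ref{prop:critical}. So let
$\lambda_3\ge1$, and put $p=\lambda_2$ and $m=N-2p$. Since
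$\lambda\ne(p,p,1)$, we have $m\ge2$. It suffices to show that the right side
of \eqref{eq:strip} is nonnegative, and we may suppose that it has a negative
term.

By induction, every negative term has $\mu=(q,q)$ or $\mu=(q,q,1)$ for some
$q\le p$, and $|\mu|\ge b+c+2$. Since $b+c+2$ is even, it follows that
$2p\ge2q\ge b+c+2$. Thus $p\ge2$, and $F_{2p}$ belongs to a spider with three
odd legs. By Lemma~\ref{lem:strip}(ii), the negative terms all have
$q\in\{p-1,p\}$, and the shape $(p,p-1,1)$ occurs in \eqref{eq:strip}.
Proposition~\ref{prop:critical} gives
\[
[s_{(p,p-1,1)}]F_{2p}=2p+1,\qquad
[s_{qq}]F_{2q}\ge-1,\qquad
[s_{qq1}]F_{2q+1}\ge-(p-2)
\]
for $q\le p$. For the last inequality, note that if $F_{2q+1}\ne0$, then its
even leg has length $2q-b-c$, so the coefficient is $3b+3c+1-q\ge7-p$.

Using the multipliers in Table~\ref{tab:mult}, we conclude that
\begin{align*}
[s_\lambda]X_G
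&\ge(m-1)(2p+1)-\bigl((m-1)+(m+1)\bigr)-(p-2)\bigl((m-2)+m\bigr)\\
&=3m-5>0.\qedhere
\end{align*}
\end{proof}

\section{Spiders with two even legs and the main theorems}\label{sec:even}

The remaining case rests on one inequality between the coefficients $d_n$,
which is proved in the same way.

\begin{lemma}\label{lem:d}
If $n$ is odd, then $2e_1d_{n-1}\gs d_n$.
\end{lemma}

\begin{proof}
For all $n\ge0$, put $W_n=2e_1d_{n-1}-d_n$, with $d_{-1}=0$. By \eqref{eq:d},
we have $D(z)\sum_nW_nz^n=2e_1z-1$. Hence
\[
W_n=\sum_{r=2}^n(r-1)e_rW_{n-r}\qquad(n\ge2).
\]
Since $\overline{D(z)}=1-z^2$, we have $\overline{W_{2h}}=-1$ and
$\overline{W_{2h+1}}=2\chi_1$. So the only term with at most two rows is
$-s_{hh}$ in $W_{2h}$, and $2s_{(h+1,h)}$ in $W_{2h+1}$.

It remains to show that $[s_\lambda]W_n\ge0$ whenever $\lambda\vdash n$ and
$\lambda_3\ge1$, which we do by induction on $n$. Put $p=\lambda_2$ and
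$m=n-2p\ge1$, and compute $[s_\lambda]W_n$ by \eqref{eq:strip}. By induction, a
negative term must have $\mu=(q,q)$. If there is one, Lemma~\ref{lem:strip}(i)
shows that all of them have $q\in\{p-1,p\}$, and that the shape $(p,p-1)$
occurs in the sum. Table~\ref{tab:mult} then gives
\[
[s_\lambda]W_n\ge2m-(m-1)-(m+1)=0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:even}
If $a$ and $b$ are even, then $X_{S(a,b,c)}\gs0$ for every $c\ge1$.
\end{proposition}

\begin{proof}
By \eqref{eq:claw}, \eqref{eq:fork} and $e_{211}\gs e_{22}$, we have
$M_{111}\gs-e_2^2$ and $M_{211}\gs e_1e_2^2$. Proposition~\ref{prop:M} allows
us to discard every term of \eqref{eq:expansion} except those with
$(i,j,k)=(1,1,1)$, $(2,1,1)$ and $(1,2,1)$. Therefore
\begin{align*}
X_{S(a,b,c)}
&\gs e_2^2d_{c-1}
\bigl(e_1d_{a-2}d_{b-1}+e_1d_{a-1}d_{b-2}-d_{a-1}d_{b-1}\bigr)\\
&=\tfrac12e_2^2d_{c-1}
\bigl((2e_1d_{a-2}-d_{a-1})\,d_{b-1}+(2e_1d_{b-2}-d_{b-1})\,d_{a-1}\bigr).
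\end{align*}
This is Schur positive by Lemma~\ref{lem:d}, because $a-1$ and $b-1$ are odd.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:refined}]
Let $b$ and $c$ be odd. The spider $S(a,b,c)$ has $2h$ vertices if $a$ is odd,
and $2h+1$ if $a$ is even. By Proposition~\ref{prop:odd}, the only Schur
coefficient that can be negative is that of $s_{hh}$ in the first case and that
of $s_{hh1}$ in the second. Proposition~\ref{prop:critical} evaluates both.
This proves Theorem~\ref{thm:refined}, and with it parts (i) and (ii) of
Theorem~\ref{thm:main}. Part (iii) is Proposition~\ref{prop:even}.
\end{proof}

\section{Disclosure of artificial intelligence use}

The proofs and the text of this paper were produced by Claude, an AI model
developed by Anthropic. No step relies on machine computation.

\end{document}
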